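\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Optimal method for monopole creation in spinor Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a pulse sequence that creates a monopole of any charge, or an Alice ring, in an antiferromagnetic spin-1 Bose-Einstein condensate. Atoms are transferred from an auxiliary hyperfine level, and for short pulses the resulting spinor is exact in both amplitude and phase. For the unit monopole we determine the highest fidelity that linear field gradients allow at a given impulse $A$, and show that the sequence attains it. The infidelity falls as $A^{-3}$, whereas every short-pulse method based on spin rotations is limited to $A^{-2}$.
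\end{abstract}

\maketitle

\section{Introduction}

The polar phase of a spin-1 Bose-Einstein condensate (BEC)~\cite{ho98} supports point defects known as monopoles~\cite{stoof01}, whose cores can open into half-quantum vortex rings, or Alice rings~\cite{ruostekoski03}. The first proposals for creating a monopole imprint a vortex, an antivortex and a soliton on the three components~\cite{martikainen02,chang02}. Chang's explicit sequence~\cite{chang02} gives the correct phases but not the correct amplitudes. The method now used in experiments turns the spins adiabatically by moving the zero of a quadrupole magnetic field into the cloud~\cite{pietila09,ray15}. It produces a unit monopole in tens of milliseconds, and Alice rings have been observed in the subsequent decay~\cite{blinova23}. Simulations of the ramp find an average local spin of about $0.2$ at its end, where the ideal monopole has none~\cite{tiurev16}. Counterdiabatic fields have been proposed to speed up related protocols~\cite{ollikainen17}, and fictitious magnetic fields of light to widen the range of accessible defects~\cite{annala23}. These later methods all act by rotating the spin.

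Here we give a method that produces the monopole spinor exactly, for any charge, and we show that it is optimal. For a unit monopole in a Thomas-Fermi cloud of radius $R$, its infidelity approaches $190/(AR)^3$, where $\hbar A$ is the maximal impulse that the field gradients can deliver to an atom. No protocol with linear gradients does better. Spin rotations by linear magnetic fields, in contrast, cannot asymptotically go below $20/(AR)^2$. These statements hold in the short-pulse approximation of Ref.~\cite{chang02}.

We draw on several earlier ideas. Condensate wavefunctions have been shaped with Raman beams~\cite{wright09} and by magnetic resonance~\cite{wigley14}. A tripod of couplings proportional to $x\pm iy$ and $z$ was proposed for generating a monopole gauge field~\cite{ruseckas05}, and the reduction of such couplings to two levels is due to Morris and Shore~\cite{morris83}. Our pulse phases come from the theory of composite pulses known as quantum signal processing~\cite{low16,gilyen19}. The optimal core profile is obtained from a band-limited minorant of the kind studied by Carneiro and Littmann~\cite{carneiro14}.

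We write the $F=1$ wavefunction as $\Psi=\sqrt{n}\,\zeta$ and use the Cartesian basis $\ket{x}=(\ket{-1}-\ket{1})/\sqrt2$, $\ket{y}=i(\ket{1}+\ket{-1})/\sqrt2$, $\ket{z}=\ket{0}$, in which $\zeta$ rotates as a vector. The ground state is $\zeta=\hat{\mathbf z}$. A monopole of integer charge $Q\neq0$ has $\zeta=\mm$, with
\begin{equation}\label{eq:target}
\mm=(\sin\theta\cos Q\phi,\ \sin\theta\sin Q\phi,\ \cos\theta)
\end{equation}
in spherical coordinates. For $Q=1$ this is the hedgehog $\mm=\hat\rr$.

\section{Condensate dynamics}

We consider a spherical cloud of $N$ atoms and radius $R$. Its initial density $n(r)$ is bounded, and is continuous and nonzero at the center. As in Ref.~\cite{chang02}, the applied fields act for a time $T$ so short that atomic motion and collisions can be neglected. The internal state at each point then evolves under a matrix Hamiltonian $H(\rr,t)$, which may involve any number of atomic levels. We also allow the atoms in chosen levels to be removed uniformly.

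The cost of a protocol is measured by
\begin{equation}\label{eq:A}
A=\frac1\hbar\int_0^T\dd t\,\sup_{\rr,\,|\mathbf e|=1}\|\mathbf e\cdot\nabla H(\rr,t)\|,
\end{equation}
where $\rr$ ranges over the cloud. Uniform pulses cost nothing, and at a fixed gradient strength $A$ is proportional to the time for which the gradients are on. Let $\zeta(\rr)$, with $|\zeta|\le1$, be the $F=1$ part of the final internal state. We define the fidelity $\FF$ by
\begin{equation}\label{eq:F}
\sqrt{\FF}=\frac1N\left|\int\dd\rr\,n\,\mm^*\!\cdot\zeta\right|,
\end{equation}
so that lost atoms count as errors.

In Ref.~\cite{chang02} the populations are set by one uniform rotation through an angle $\eta$. With perfect phases, the overlap is the angular average of $\sin\eta\sin\theta+\cos\eta\,|\cos\theta|$. That sequence therefore has $\FF\le\pi^2/16+1/4\approx0.87$.

Two properties of the evolution will be needed. First, the propagators at two points differ in norm by at most the time integral of the norm of the difference of the Hamiltonians, divided by $\hbar$. Hence
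\begin{equation}\label{eq:lip}
|\zeta(\rr)-\zeta(\rr')|\le A|\rr-\rr'|.
\end{equation}
Second, suppose that the gradients are linear, meaning that $H=H_0(t)+\sum_i x_iM_i(t)$. Then $\zeta$ extends to an entire function of $\rr$. For complex $\rr$ the anti-Hermitian part of $H$ is $i\sum_i(\mathrm{Im}\,x_i)M_i$, which limits the growth of the norm to
\begin{equation}\label{eq:type}
|\zeta(\rr)|\le e^{A|\mathrm{Im}\,\rr|}.
\end{equation}

\section{Spinor engineering using composite pulses}\label{sec:composite}

We add to the $F=1$ manifold the auxiliary level $\ket{s}=\ket{F=2,m_F=0}$. Suppose that we can apply a unitary pulse $W(\rr)$, and its inverse, such that
\begin{equation}\label{eq:W}
W\ket{s}=\cos\beta\,\ket{s}+\sin\beta\,\ket{\mm},
\end{equation}
where $\ket{\mm}=\sum_i m_i\ket{i}$ is the desired spinor and $0\le\beta(\rr)\le\pi/2$. One pulse transfers an amplitude $\sin\beta$, which varies across the cloud. We show that an even number $L$ of pulses can replace $\sin\beta$ by any real function of the form
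\begin{equation}\label{eq:f}
f(\beta)=\sum_{k=1}^{L/2}f_k\sin2k\beta,\qquad |f|\le1,
\end{equation}
without changing $\mm$ or adding a position-dependent phase.

We first move all atoms to $\ket{s}$ with a uniform $\pi$ pulse on the clock transition. We then apply $W^\dagger,W,\dots,W^\dagger,W$, separated by uniform phase shifts of $\ket{s}$. These shifts amount to stepping the phase of the microwave sources. Finally, resonant light removes the atoms that remain in $F=2$.

Where $\beta=0$, the atoms stay in $\ket{s}$. Elsewhere we define a unit vector $\ket{\mm'}$ orthogonal to $\ket{s}$ by $W^\dagger\ket{s}=\cos\beta\ket{s}-\sin\beta\ket{\mm'}$. Applying $W$ to this equation and $W^\dagger$ to Eq.~(\ref{eq:W}) gives
\begin{align}
W\ket{\mm'}&=-\sin\beta\ket{s}+\cos\beta\ket{\mm},\nonumber\\
W^\dagger\ket{\mm}&=\sin\beta\ket{s}+\cos\beta\ket{\mm'}.
\end{align}
The state thus alternates between the planes with bases $(\ket{s},\ket{\mm})$ and $(\ket{s},\ket{\mm'})$, and it ends in the first. In these bases $W^\dagger$ and $W$ are the matrices $e^{\pm i\beta\sigma_y}$, and the phase shifts are rotations about $\sigma_z$. Such rotations convert $\pm\sigma_y$ into $\sigma_x$. Up to a uniform phase, we can therefore realize
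\begin{equation}\label{eq:qsp}
U=e^{i\chi_0\sigma_z}\prod_{k=1}^{L}\left(e^{i\beta\sigma_x}e^{i\chi_k\sigma_z}\right)
\end{equation}
for any real $\chi_0,\dots,\chi_L$.

We now use Theorem~3 of Ref.~\cite{gilyen19}. For even $L$, let $a(w)$ be an even complex polynomial of degree at most $L$, and $b(w)$ an odd one of degree at most $L-1$, with $|a|^2+(1-w^2)|b|^2=1$ on $[-1,1]$. The theorem states that there are phases for which
\begin{equation}
U=\begin{pmatrix}a& ib\sin\beta\\ ib^*\sin\beta& a^*\end{pmatrix},\qquad w=\cos\beta .
\end{equation}
The phases can be computed in turn, since $e^{2i\chi_L}$ is the ratio of the leading coefficients of $a$ and $b$, and removing the last factor of $U$ lowers the degrees.

Equation~(\ref{eq:f}) can be written $f=b(\cos\beta)\sin\beta$ with $b$ real and odd. Then $1-(1-w^2)b^2$ is a polynomial in $w^2$. It equals $1-f^2\ge0$ for $0\le w^2\le1$, and it is at least $1$ for all other real values of $w^2$. Being nonnegative on the real line, it is the squared modulus of a complex polynomial in $w^2$, which we take as $a$. The sequence therefore leaves, up to a uniform phase,
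\begin{equation}\label{eq:out}
\Psi(\rr)=\sqrt{n(r)}\,f(\beta(\rr))\,\mm(\rr).
\end{equation}
The normalized spinor is exactly $\mm$ wherever $f>0$. An error in $\beta$ affects only the density.

It remains to choose $f$ so that it rises quickly to $1$. Let $\nu\ge3$ be odd, let $P_\nu$ be the Legendre polynomial, and define a polynomial $p$ of degree $(\nu-1)/2$ by $p(1-w^2)=P_\nu'(w)/P_\nu'(1)$. With $\sigma=\sin2\beta$, we take
\begin{equation}\label{eq:profile}
f=\frac{2\sigma}{\pi}\int_0^\infty\frac{\dd t}{t^2+\sigma^2}\left[1-\frac{p(\sigma^2)^2}{p(-t^2)^2}\right].
\end{equation}
The bracket is divisible by $t^2+\sigma^2$, so $f$ is an odd polynomial in $\sigma$ of degree $2\nu-3$. It thus needs $L=4\nu-6$ pulses. For example, $L=6$ gives $f=(3v-v^3)/2$ with $v=\sqrt5\,\sigma/2$. For $\sigma>0$,
\begin{equation}\label{eq:deficit}
1-f=\frac{2\sigma}{\pi}\,p(\sigma^2)^2\int_0^\infty\frac{\dd t}{(t^2+\sigma^2)\,p(-t^2)^2}.
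\end{equation}

The zeros $u_k$ of $p$ lie in $(0,1)$, and $\sum_k u_k^{-1}=-p'(0)=(\nu-1)(\nu+2)/8$. Hence
\begin{equation}
p(-t^2)=\prod_k\left(1+t^2/u_k\right)\ge1+\nu^2t^2/8 .
\end{equation}
For $0<\sigma\le1$ we also have the classical bounds $|p(\sigma^2)|\le1$ and $p(\sigma^2)=O((\nu\sigma)^{-3/2})$ (Ref.~\cite{szego}, Sec.~7.32). Equation~(\ref{eq:deficit}) then shows that $0\le f\le1$ for $\sigma>0$, so that Eq.~(\ref{eq:f}) is satisfied. It also gives $1-f\le\sqrt2\,p(\sigma^2)^2/\nu\sigma$, and therefore
\begin{equation}\label{eq:tail}
1-f\le\mathrm{const}\times\min\{1,(L\beta)^{-4}\},\qquad \beta\le\pi/4 .
\end{equation}

For long sequences the profile has a limit. By the Mehler-Heine formula (Ref.~\cite{szego}, Sec.~8.1), $p(u^2/\nu^2)$ tends to $\Lambda(u)=2J_1(u)/u$, locally uniformly in complex $u$. At fixed $u=L\beta/2>0$, we thus have $f\to f_*(u)$, where
\begin{equation}\label{eq:fstar}
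1-f_*(u)=\frac{2u}{\pi}\Lambda(u)^2\int_0^\infty\frac{\dd t}{(t^2+u^2)\Lambda(it)^2}.
\end{equation}
Each $f$ is a trigonometric polynomial in $u$, bounded by $1$ and with frequencies at most $2$, so it obeys $|f|\le e^{2|\mathrm{Im}\,u|}$. By Vitali's theorem, $f_*$ is an odd entire function with the same bound. It equals $1$ at the positive zeros of $J_1$. Using $\Lambda(it)=2I_1(t)/t$ and $\int_0^\infty uJ_1(u)^2\dd u/(t^2+u^2)=I_1(t)K_1(t)$, we find
\begin{equation}\label{eq:C}
\int_0^\infty(1-f_*)u^2\dd u=\frac{2C}{\pi},
\end{equation}
where
\begin{equation}
C=\int_0^\infty\frac{t^2K_1(t)}{I_1(t)}\,\dd t\approx2.5 .
\end{equation}

\section{Model for monopole creation}\label{sec:model}

We give two realizations of the pulse $W$. The first uses light shifts and absorption plates, and it works for every $Q$.

In ${}^{23}$Na, a detuned $\sigma^\pm$ pulse imprints $\exp[-i\alpha_0t(2\pm F_z)]$ on the $F=1$ states, where $\alpha_0$ is proportional to the intensity~\cite{chang02}. We send the two polarizations through complementary plates with transmissions $[1\pm h(\rr)]/2$, where $|h|\le1$. All shifts that are even under reversal of the polarization, including that of $\ket{s}$, are then uniform and can be compensated. What remains is $e^{-i\alpha(\rr)F_z}$ with $\alpha=\alpha_0th$, which turns $\ket{x}$ toward $\ket{y}$ and leaves $\ket{s}$ alone.

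Let $V_i$ be a uniform operation that takes $\ket{x}$ to $\ket{s}$ and $\ket{y}$ to $\ket{i}$. It consists of a rotation about $y$ taking $\ket{x}$ to $\ket{z}$, a clock $\pi$ pulse, and a rotation taking $\ket{y}$ to $\ket{i}$. The rotations can be confined to $F=1$ with circularly polarized rf fields, since the two manifolds precess in opposite senses~\cite{merkel08}. We obtain
\begin{equation}
G_i(\alpha)\equiv V_ie^{-i\alpha F_z}V_i^\dagger=e^{\alpha(\ket{i}\bra{s}-\ket{s}\bra{i})}.
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccc}
Pulse & Angle profile & Beam axis\\
\hline
$G_z$ & $\tan\alpha_z=\tau z$ & $x$\\
$G_y$ & $\sin\alpha_y=\tau\rho\sin Q\phi$ & $z$\\
$G_x$ & $\cos\alpha_y\sin\alpha_x=\tau\rho\cos Q\phi$ & $z$\\
\end{tabular}
\end{ruledtabular}
\caption{The three pulses that form $W$ for a monopole of charge $Q$, in the order of application. Here $\rho=\sqrt{x^2+y^2}$ and $\tau R\le1/\sqrt2$.\label{tab:pulses}}
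\end{table}

We set $W=G_x(\alpha_x)G_y(\alpha_y)G_z(\alpha_z)$ with the angles of Table~\ref{tab:pulses}. Each profile is continuous and is constant along its beam, as a plate requires. A bias field that bisects the two beam axes gives both beams a component along the spin quantization axis. This tilts the spin frame by a fixed rotation, which a final uniform pulse undoes. Applying the three pulses in turn gives
\begin{equation}
W\ket{s}=\frac{\sqrt{1-\tau^2\rho^2}\,\ket{s}+\tau r\ket{\mm}}{\sqrt{1+\tau^2z^2}},
\end{equation}
with $\mm$ exactly as in Eq.~(\ref{eq:target}). For $\tau R=1/\sqrt2$ we have $r/(\sqrt3R)\le\beta\le\pi/4$, and the profiles have gradients of order $|Q|/R$. Equations~(\ref{eq:out}) and (\ref{eq:tail}) then yield a monopole of charge $Q$ with an empty core of radius $O(R/L)$, and
\begin{equation}\label{eq:masks}
1-\FF=O(L^{-3}),\qquad A=O(|Q|L/R).
\end{equation}

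For $Q=1$ the plates can be dispensed with. Pulsed magnetic gradients in a strong bias field give $\alpha_i=\tau x_i$. The $F=1$ part of $W\ket{s}$ is then $\tau\rr+O(\tau^3r^3)$, and the output tends to $\zeta=f_*(L\tau r/2)\,\hat\rr$ as $L\to\infty$ at fixed $L\tau$. The cost is $A=3L\tau$.

The second realization drives the three transitions at once and removes this factor of $3$. In the rotating-wave approximation its Hamiltonian is
\begin{equation}\label{eq:tripod}
H=i\hbar\kappa\left(\ket{\rr}\bra{s}-\ket{s}\bra{\rr}\right),\quad \ket{\rr}=\sum_ix_i\ket{i}.
\end{equation}
It can be produced by three microwave near fields in a bias field along $z$. The rotating quadrupoles $(x\pm iy)(\hat{\mathbf x}\pm i\hat{\mathbf y})$ are tuned to the transitions between $\ket{s}$ and $\ket{m_F=\mp1}$, and the quadrupole $(x,y,-2z)$ to the clock transition. All three are gradients of harmonic functions and so obey the quasistatic Maxwell equations. The circular polarizations exclude the nearly degenerate transitions from $\ket{z}$ to $\ket{F=2,m_F=\mp1}$. With suitable amplitudes and phases the coupling vector is $(x,-y,-z)$, which a final $\pi$ rotation about $x$ converts to $\rr$.

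A pulse of length $T/L$ now satisfies Eq.~(\ref{eq:W}) with $\mm=\hat\rr$, $\beta=\tau r$ and $\tau=\kappa T/L$. Its inverse is the same pulse with the phase reversed. The whole sequence is therefore a single drive with stepped phase, and $A=\kappa T=L\tau$. We take $L=4\nu-6\ge4AR/\pi$, so that $\beta\le\pi/4$, and substitute $u=Ar/2$ in
\begin{equation}
1-\sqrt\FF=\frac{4\pi}{N}\int n\,(1-f)\,r^2\dd r .
\end{equation}
Equation~(\ref{eq:tail}) justifies dominated convergence, and Eq.~(\ref{eq:C}) gives, as $A\to\infty$,
\begin{equation}\label{eq:main}
1-\FF\simeq\frac{128\,C\,n(0)}{NA^3}.
\end{equation}
For a Thomas-Fermi cloud $n(0)/N=15/8\pi R^3$, and the right side is about $190/(AR)^3$.

An Alice ring is obtained by adding a uniform clock drive in quadrature, which replaces $\rr$ in Eq.~(\ref{eq:tripod}) by $\rr+ir_0\hat{\mathbf z}$. Then $\beta=\tau\sqrt{r^2+r_0^2}$, and the output spinor is exactly
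\begin{equation}
\mm=\frac{\rr+ir_0\hat{\mathbf z}}{\sqrt{r^2+r_0^2}} .
\end{equation}
The product $\mm\cdot\mm$, which is proportional to $r^2-r_0^2+2ir_0z$, vanishes only on the circle $r=r_0$, $z=0$. The state is ferromagnetic there, and the condensate phase $\frac12\arg(\mm\cdot\mm)$ winds by $\pi$ around the circle. Provided $\beta\le\pi/4$, Eq.~(\ref{eq:tail}) limits the relative density change to $O((Ar_0)^{-4})$ everywhere. The ring is thus created directly, with a chosen radius and a filled core.

We now estimate the terms that we have neglected. Let $\Psi$ solve the full mean-field equation, whose kinetic, trap and interaction terms form a Hermitian operator $\mathcal H[\Psi]$. Let $\Phi$ be the ideal solution, including the phase $e^{-i\mu t/\hbar}$, where $\mu$ is the chemical potential. Subtracting the two equations of motion gives
\begin{equation}
\|\Psi(T)-\Phi(T)\|\le\frac1\hbar\int_0^T\|(\mathcal H[\Psi]-\mu)\Phi\|\,\dd t .
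\end{equation}
The main relative errors are of order $\hbar A^2T/2M$ and $\Delta\mu\,T/\hbar$, where $M$ is the atomic mass and $\Delta\mu$ is the difference in mean-field energy between internal states. Off-resonant transitions add phases of order $(AR)^2/\omega_ZT$, where $\omega_Z$ is the Zeeman frequency.

As an example, take ${}^{23}$Na with $R=30\ \mu$m and $n(0)=10^{14}\ \mathrm{cm^{-3}}$, and choose $L=46$, $A=1.2\ \mu\mathrm{m}^{-1}$ and $T=40\ \mu$s. Equation~(\ref{eq:main}) gives $1-\FF\approx0.4\%$. The microwave gradient is about $2\hbar\kappa/\mu_B\approx0.7$~T/m, well below the $35$~T/m reached at a similar frequency in an ion trap~\cite{ospelkaus11}. With a $100$~G bias field and $\Delta\mu/2\pi\hbar\approx250$~Hz~\cite{gorlitz03}, each of the three error parameters is below $0.1$. These are order-of-magnitude estimates, and we have not simulated the full dynamics. An experiment would also need pure circular polarizations, a bias field stable to better than a milligauss, and compensation of the uniform Zeeman phases acquired when the bias is removed.

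\section{Limits on monopole creation}

We first show that spin rotations cannot reach the scaling of Eq.~(\ref{eq:main}). Let $Q=1$, and let $H$ be a scalar potential plus a term linear in the $F=1$ spin. This covers linear Zeeman couplings, counterdiabatic magnetic fields and vector light shifts, with any spatial and temporal profile of finite $A$. The final state is $\zeta=e^{i\gamma}\mathbf d$, where the phase $\gamma$ and the real unit vector $\mathbf d$ are continuous throughout the cloud. We absorb the phase of the overlap in Eq.~(\ref{eq:F}) into $\gamma$ and put $q=\mathrm{Re}\,\hat\rr\cdot\zeta=\cos\gamma\;\hat\rr\cdot\mathbf d$. Then
\begin{equation}\label{eq:shells}
1-\sqrt\FF=\frac1N\int\dd r\,n(r)\oint\dd S\,(1-q).
\end{equation}

On every sphere, $\mathbf d$ has degree zero, because it extends continuously to the interior. If $q$ were positive on a whole sphere, $\hat\rr\cdot\mathbf d$ would have a fixed sign there, and $\mathbf d$ could be deformed into $\hat\rr$ or $-\hat\rr$. Every sphere therefore contains a point with $q\le0$. In other words, a string of imperfections joins the core to the surface. By Eq.~(\ref{eq:lip}), $q\le(A+1/r)\ell$ at chord distance $\ell$ from that point. The cap within this distance has area $\pi\ell^2$, and integration up to $\ell=(A+1/r)^{-1}$ gives
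\begin{equation}\label{eq:rot}
1-\sqrt\FF\ge\frac{\pi}{3N}\int_0^R\frac{n(r)\,\dd r}{(A+1/r)^2}.
\end{equation}

For magnetic fields with linear gradients, such as a quadrupole with an arbitrary time-dependent bias, the constant can be improved. We may now take $\zeta=\mathbf d$, and degree zero forces $\mathbf d=-\hat\rr$ at some point of each sphere. We magnify the neighborhood of that point by a factor $A$ and let $A\to\infty$. By Eq.~(\ref{eq:type}) and Montel's theorem, $1-q$ converges along a subsequence to a function $D\ge0$ on the tangent plane. It has $D(0)=2$, and by the Paley-Wiener theorem its Fourier transform is supported in the unit disk. The transform is bounded by $\int D$, so Fourier inversion gives $2\le\int D/4\pi$. Fatou's lemma, applied to Eq.~(\ref{eq:shells}), yields
\begin{equation}\label{eq:rotlin}
\liminf_{A\to\infty}A^2(1-\FF)\ge\frac{16\pi}{N}\int_0^Rn\,\dd r .
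\end{equation}
The right side is $20/R^2$ for a Thomas-Fermi cloud. An infidelity $\epsilon$ thus requires $AR$ of order at least $\epsilon^{-1/2}$ with spin rotations, compared with $\epsilon^{-1/3}$ for our sequence. These bounds do not apply to ramps as slow as that of Ref.~\cite{ray15}, during which the atoms have time to move.

We next consider arbitrary protocols. We again choose the global phase so that the overlap is real and nonnegative, and define
\begin{equation}
g(r)=\int\frac{\dd\Omega}{4\pi}\,\mathrm{Re}\left[\mm(\mathbf e)\cdot\zeta(r\mathbf e)\right],
\end{equation}
where the integral runs over unit vectors $\mathbf e$. Then $|g|\le1$ and
\begin{equation}\label{eq:radial}
1-\sqrt\FF=\frac{4\pi}{N}\int n\,(1-g)\,r^2\dd r .
\end{equation}
The angular average of $\mm$ vanishes, so $g(0)=0$, and Eq.~(\ref{eq:lip}) gives $g\le Ar$. The region $r<1/A$ alone then contributes asymptotically at least $\pi n(0)/3NA^3$. The exponent $3$ in Eq.~(\ref{eq:masks}) is therefore optimal for every $Q$, whatever the fields.

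For $Q=1$ and linear gradients we can find the exact optimum. The function $g$ is now defined for all real $r$, and the substitution $\mathbf e\to-\mathbf e$ shows that it is odd. By Eq.~(\ref{eq:type}) it extends to an entire function with $|g(r)|\le e^{A|\mathrm{Im}\,r|}$. Conversely, the drive~(\ref{eq:tripod}) can reproduce any odd function with this bound that is real on the real axis. To see this, we put $\tau=A/L$ and form Levitan's periodization~\cite{akhiezer}
\begin{equation}
g_L(r)=\sum_{l=-\infty}^{\infty}g\!\left(r+\frac{l\pi}{\tau}\right)\frac{\sin^2\tau r}{(\tau r+l\pi)^2}.
\end{equation}
The weights are nonnegative and sum to $1$. Hence $g_L$ is real, odd and bounded by $1$, and $|g_L-g|\le\frac23\tau^2r^2$. Its Fourier coefficients are proportional to the Fourier transform of $g(r)\sin^2(\tau r)/(\tau r)^2$ at the wave numbers $2k\tau$. This transform is continuous and vanishes at and beyond $A+2\tau$. Thus $g_L$ has the form~(\ref{eq:f}) with $\beta=\tau r$, and Sec.~\ref{sec:composite} supplies a sequence that creates $\zeta=g_L\hat\rr$ at the same cost $A$. Its overlap differs from that of the original protocol by at most $\frac23(AR/L)^2$. For every spherical cloud and every $A$, our sequences therefore come arbitrarily close to the best fidelity of any protocol with linear gradients.

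Finally, we show that the constant in Eq.~(\ref{eq:main}) is the best possible. As $A\to\infty$, the functions $g(2u/A)$ converge along a subsequence to an odd entire function $g_\infty(u)$, bounded by $e^{2|\mathrm{Im}\,u|}$. Fatou's lemma and Eq.~(\ref{eq:radial}) give
\begin{equation}\label{eq:fatou}
\liminf A^3(1-\sqrt\FF)\ge\frac{32\pi n(0)}{N}\int_0^\infty(1-g_\infty)u^2\dd u ,
\end{equation}
and we may assume that the integral is finite. We use the Gauss quadrature formula for Bessel weights~\cite{quadrature}. It states that any even entire function $E$ of exponential type at most $2$, with $u^3E$ integrable, satisfies
\begin{equation}
\int_0^\infty E(u)\,u^3\dd u=\sum_k\lambda_kE(j_k),
\end{equation}
where the $j_k$ are the positive zeros of $J_1$ and the weights $\lambda_k$ are positive. We apply it to $E=(f_*-g_\infty)/u$. Since $f_*(j_k)=1\ge g_\infty(j_k)$, the sum is nonnegative. The integral in Eq.~(\ref{eq:fatou}) is therefore at least the value $2C/\pi$ of Eq.~(\ref{eq:C}), and
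\begin{equation}
\liminf_{A\to\infty}A^3(1-\FF)\ge\frac{128\,C\,n(0)}{N},
\end{equation}
which matches Eq.~(\ref{eq:main}).

\section{Summary}

We have shown that a composite pulse acting through one auxiliary level creates monopoles of any charge, and Alice rings of a chosen radius, with an exact spinor in the short-pulse limit. The monopole infidelity falls as the inverse cube of the gradient impulse. This exponent is the best possible, and spin rotations cannot reach it because they always leave a string. For the unit monopole and linear gradients, the method attains the highest possible fidelity, and we have given the asymptotically optimal core profile and error constant in closed form.

\end{document}
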